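\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lemma1}[thm]{Lemma}

\begin{document}

\title{Complete minors and average degree -- the second term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We determine the second term of the extremal function for complete minors. The threshold value of $|E|/|V|$ that forces a $K_t$ minor is $\alpha t\sqrt{\ln t}+\beta t+O(t\ln\ln t/\sqrt{\ln t})$, where $\alpha=0.319\ldots$ is Thomason's constant and $\beta=0.357\ldots$ is explicit.
\end{abstract}

Denote by $c(t)$ the infimum of all $d$ such that every nonempty graph $G=(V,E)$ with $|E|/|V|\ge d$ has a $K_t$ minor. How accurately can this function be computed? The estimate $c(t)=O(t\log t)$ is due to Mader \cite{M68}. Kostochka \cite{K82,K84} and Thomason \cite{T84} improved it to $O(t\sqrt{\log t})$, matching the lower bound that comes from random graphs \cite{BCE}. Alon, Krivelevich and Sudakov \cite{AKS} gave a short proof of this bound, finding a complete minor of order $d/(10\sqrt{\ln d})$ whenever $|E|/|V|\ge d$ and $d$ is large. The sharpest result we are aware of is Thomason's formula $c(t)=(\alpha+o(1))t\sqrt{\ln t}$ \cite{T01}. Its method has since been extended to other minors \cite{MT,TW} and to host graphs with parts of different densities \cite{NR}, in each case for the leading term.

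Here we find the next term. The derivative of $\varphi(z)=(1-e^{-z})/(2\sqrt z)$ has the sign of $1+2z-e^z$. Hence $\varphi$ has a unique maximum on $(0,\infty)$, at the positive root $\lambda=1.256\ldots$ of $e^\lambda=1+2\lambda$, and $\varphi''(\lambda)<0$. Put
$$
q=e^{-\lambda},\qquad p=1-q=0.715\ldots,\qquad \alpha=\varphi(\lambda)=0.319\ldots,\qquad \beta=p/2=0.357\ldots\,.
$$

\begin{thm}\label{th1}
As $t\to\infty$,
$$
c(t)=\alpha t\sqrt{\ln t}+\beta t+O\left(\frac{t\ln\ln t}{\sqrt{\ln t}}\right).
$$
\end{thm}

Inverting this formula, the largest complete minor guaranteed by $|E|/|V|\ge d$ has order
$$
\frac{d}{\alpha\sqrt{\ln d}+\beta+O(\ln\ln d/\sqrt{\ln d})}\,.
$$
We do not know whether the order of the remaining error term is best possible.

The term $\beta t$ arises because branch sets have integer sizes. In a suitably tuned random graph almost every branch set wastes one whole vertex, as the first moment argument of Bollob\'as, Catlin and Erd\H{o}s \cite{BCE} shows. The main work is to prove that no other graph does noticeably better. Like Thomason \cite{T01}, we choose branch sets at random while keeping track of the degrees of their vertices. However, we stop slightly early and complete each set according to its individual need. We also cannot afford the usual reduction to a highly connected graph, which loses a multiple of $t$ in $|E|/|V|$. We reduce instead to a dense graph with a clique attached to it.

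All asymptotic notation refers to $t\to\infty$ along a sequence, with the graphs depending on $t$, and $t$ is always taken to be large. We set
$$
\ell=\sqrt{(\ln t)/\lambda}\,,
$$
so that $q^{\ell^2}=1/t$, and Theorem \ref{th1} reads $c(t)=\beta t\big(\ell+1+O(\ln\ell/\ell)\big)$. We write $|H|$, $e(H)$ and $\delta(H)$ for the order, number of edges and minimum degree of a graph $H$. For a vertex set $Y$, its external neighborhood is $N(Y)$, the number of edges inside it is $e(Y)$, and the number of edges with at least one end in it is $\rho(Y)$. The notation $A\nsim B$ means that no vertex of $A$ is adjacent to a vertex of $B$. For a weight function $w$, the sum of the weights of the members of a set or sequence $A$ is $w(A)$. A set $R$ \emph{roots a complete minor} if there is a $K_{|R|}$ minor with one vertex of $R$ in each branch set.

Our first lemma gives every sequence of vertices a score, in such a way that two sequences with high scores are unlikely to be nonadjacent.

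\begin{lemma1}\label{score}
Consider a graph on a set $X$ of $n$ vertices, a function $w:X\to\mathbb R$, and an integer $k\ge1$. For $A\in X^k$ define
$$
Z(A)=\frac1n\sum_{v\in X,\ v\nsim A}q^{-kw(v)}\,,\qquad g(A)=\frac{w(A)}2+\frac{1-Z(A)}{2\lambda}\,.
$$
If $A,B\in X^k$ are independent and uniform, then $\mathbb E\big[\mathbf 1_{A\nsim B}\,q^{-k(g(A)+g(B))}\big]\le1$.
\end{lemma1}
\begin{proof}
Let $F(A,B)=\mathbf 1_{A\nsim B}\,q^{-kw(B)}e^{k(1-Z(A))}$. The entries of $B$ are independent, so for fixed $A$ the expectation of $F(A,B)$ equals $(Z(A)e^{1-Z(A)})^k\le1$. The random variable in the statement is $\sqrt{F(A,B)F(B,A)}$, which is at most $(F(A,B)+F(B,A))/2$.
\end{proof}

The second lemma controls the loss from rounding.

\begin{lemma1}\label{cover}
Let $0\le s\le M$ be integers, let $d_1,\ldots,d_M\ge1$, and let $\varepsilon\ge0$. Suppose that a finite set of items with weights in $[0,2]$ has total weight at least $\sum_i d_i+(M-s)+8\varepsilon M$, and that at least $4M$ items have weights in $[1-\varepsilon,1+\varepsilon]$. Then there are $x\in[0,1]$ and disjoint sets of items $P_1,\ldots,P_M$ such that the weight of $P_i$ is at least $d_i-x$ for $i\le s$, and at least $d_i+x$ for $i>s$.
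\end{lemma1}
\begin{proof}
If $\varepsilon\ge1/4$, take $x=0$ and fill the sets one after another, exceeding each $d_i$ by at most $2$. Otherwise, reserve exactly $4M$ items with weights in $[1-\varepsilon,1+\varepsilon]$. Let $d_i'$ denote $d_i$ minus the current weight of $P_i$. Distribute the other items one at a time, for as long as possible, always to a set with $d'_i\ge3$. This keeps all $d'_i\ge1$. If some unreserved item is left over, then all $d_i'<3$, and giving four reserved items to each set finishes the proof with $x=0$.

If none is left over, then $\sum_i d_i'+(M-s)+8\varepsilon M\le4M(1+\varepsilon)$, that is, $\sum_i d'_i+M-s\le4M(1-\varepsilon)$. Let $x=(1-\varepsilon)z$ with $z$ uniform in $[0,1]$. It suffices to give $P_i$ a further $\lceil d_i'/(1-\varepsilon)-z\rceil$ reserved items if $i\le s$, and $\lceil d_i'/(1-\varepsilon)+z\rceil$ if $i>s$. The expected total of these numbers is $\sum_i d_i'/(1-\varepsilon)+M-s\le4M$, so some $z$ works.
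\end{proof}

We now combine the two lemmas to treat a dense graph with a clique attached.

\begin{lemma1}\label{dense}
Let $G=(V,E)$ have no $K_t$ minor, let $S\subset V$ be a clique (possibly empty), and let $X=V\setminus S$. Suppose that
$$
n:=|X|=(1+o(1))t\ell,\qquad e(X)=(\beta+o(1))n^2,\qquad \delta(G[X])\ge n/3\,.
$$
Then
\begin{itemize}
\item[(a)] $\rho(X)/n\le\beta t\big(\ell+1+O(\ln\ell/\ell)\big)$;
\item[(b)] fewer than $3t/4$ vertices of $S$ have at least $n/3$ neighbors in $X$.
\end{itemize}
\end{lemma1}
\begin{proof}
For $v\in V$ let $p_v=|N(v)\cap X|/n$ and $w(v)=\min\{2,\log_q(1-p_v)\}$, with $w(v)=2$ if $p_v=1$. Thus $1-p_v\le q^{w(v)}$, and $w(v)\ge0.3$ for $v\in X$. Set $\eta=12\ln\ell/\ell$. Deleting the vertices of $S$ with $w(v)<2\eta$ changes $\rho(X)/n$ by $O(\eta t)$ and does not affect (b), so we assume there are none. Write $S=\{v_1,\ldots,v_s\}$, where $s<t$, and put
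$$
M=\lceil t(1+\ell^{-2})\rceil,\qquad L=\frac nM=(1+o(1))\ell,\qquad \sigma=\frac sM,\qquad u=\frac{w(S)+s}M\le3\,.
$$
Let $\mu$ and $\Delta^2$ be the averages over $X$ of $w(v)$ and of $(w(v)-1)^2$, respectively, with $0\le\Delta\le1$.

Let $r,y$ be any real numbers such that $k=L-r$ is an integer and
$$
1000(1+\Delta\sqrt\ell)\le r\le\ell/10,\qquad 0\le y\le r/20\,.
$$
Define
$$
\theta=2r\eta+16\Delta+\frac{2\ell\Delta^2}r\,,\qquad T=\Big(\frac k2+r\Big)\mu+u-1+(2\sigma-1)y-\theta\,.
$$
Note that $\theta\le r/20$, and that $\lambda k\ge\ell$, whence $q^{k\eta}\le\ell^{-12}$. We claim that $2kT<\ell^2+5\ln\ell$, or equivalently
\begin{equation}\label{main}
(L^2-r^2)\mu+2k(u-1)+2k(2\sigma-1)y<\ell^2+5\ln\ell+2k\theta\,.
\end{equation}
Suppose not. Then $q^{2kT}\le1/(t\ell^5)$, and we construct a $K_t$ minor in three steps.

\medskip
\emph{Choosing cores.} Cut the first $kM$ entries of a uniformly random ordering of $X$ into sequences $A_1,\ldots,A_M$ of length $k$, called cores. Let $R$ be the set of the other $rM$ vertices of $X$. The expectation of a nonnegative function of one or two cores is at most $1+O(k^2/n)$ times its expectation when all entries are independent and uniform in $X$. In the independent model $Pr[v\nsim A]\le q^{kw(v)}$ for every $v\in V$. In particular $\mathbb E Z(A)\le1$ in that model, with $Z$ and $g$ as in Lemma \ref{score}.

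Call a core $A$ \emph{good} if $G[A]$ is connected and
\begin{equation}\label{good}
\sum_{v\in V,\ v\nsim A}q^{-kw(v)}\le\ell^5n\,.
\end{equation}
By Markov's inequality, (\ref{good}) fails with probability $O(\ell^{-5})$. By the Chernoff and bounded differences inequalities, with probability $1-e^{-\Omega(k)}$ the graph $G[A]$ has minimum degree at least $0.3k$ and at least $0.3k^2$ edges. It is then connected, since a disconnected graph with this minimum degree has at most $(0.3^2+0.7^2)k^2/2=0.29k^2$ edges.

Each of the following events therefore has probability $1-O(\ell^{-2})$:
\begin{itemize}
\item[(i)] all but at most $M/\ell^3$ cores are good;
\item[(ii)] $\sum_{i<j}\mathbf 1_{A_i\nsim A_j}\,q^{-k(g(A_i)+g(A_j))}\le\ell^2M^2$;
\item[(iii)] $\sum_iw(A_i)\le M(k\mu+1/\ell)$;
\item[(iv)] at least $4M$ vertices $v\in R$ satisfy $|w(v)-1|\le2\Delta$.
\end{itemize}
For (i) and (ii) we use Markov's inequality and Lemma \ref{score}. For (iii) and (iv) we use Chebyshev's inequality, noting that at least three quarters of the vertices of $X$ satisfy $|w(v)-1|\le2\Delta$.

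Put $f_i=w(A_i)-k\mu$. In the independent model $\mathbb Ef_i^2\le k\Delta^2$. A nonnegative random variable is at most $1+1/\ell$ times its mean with probability at least $1/(\ell+1)$. Hence we can fix cores satisfying (i)--(iv) as well as
\begin{equation}\label{loss}
\frac1M\sum_i\Big(\frac{Z(A_i)}{2\lambda}+\frac{f_i^2}r\Big)\le\frac1{2\lambda}+\frac1\ell+\frac{2\ell\Delta^2}r\,.
\end{equation}

\emph{Distributing the other vertices.} Let $w'(v)=w(v)-\eta\in[\eta,2]$, and define
$$
d_i=\begin{cases}T-y-g(A_i)-w'(v_i)+f_i^2/r&\text{if } i\le s,\\ T+y-g(A_i)+f_i^2/r&\text{if } i>s.\end{cases}
$$
We have $T\ge k\mu/2+0.2r-1$, $g(A_i)\le(k\mu+f_i+1)/2$, and $f_i^2/r-f_i/2\ge-r/16$. Therefore $d_i\ge0.15r-3.5-r/16\ge1$. Since $w'(R)=n\mu-\sum_iw(A_i)-rM\eta$, it follows from (iii) and (\ref{loss}) that
\begin{align*}
\frac{w'(R)-\sum_id_i}M&\ge\Big(\frac k2+r\Big)\mu+(u-\sigma)+(2\sigma-1)y-T-(r+1)\eta-\frac3{2\ell}-\frac{2\ell\Delta^2}r\\
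&=1-\sigma+16\Delta+(r-1)\eta-\frac3{2\ell}\ \ge\ 1-\sigma+8(2\Delta+\eta)\,.
\end{align*}
In view of (iv), Lemma \ref{cover} applies to $R$ with weights $w'$ and $\varepsilon=2\Delta+\eta$. Take the resulting $x$ and $P_1,\ldots,P_M$, and add $v_i$ to $P_i$ for each $i\le s$. Now $g(A_i)+w'(P_i)$ is at least $T-y-x$ for $i\le s$, and at least $T+y+x$ for $i>s$. Thus
\begin{equation}\label{pair}
g(A_i)+g(A_j)+w'(P_i)+w'(P_j)\ge2T\qquad\text{unless both } i,j\le s.
\end{equation}

\emph{Shuffling.} Split each of $R$ and $S$ into $O(\ell)$ classes according to the value of $\lfloor\ell w(v)\rfloor$. Discard the index $i$ if $A_i$ is not good, or $|P_i|>\ell^4$, or $P_i$ meets a class of size less than $M/\ell^4$. Only $O(M/\ell^3)$ indices are discarded. Let $\pi$ permute every class uniformly at random, independently, and for the remaining indices put $B_i=A_i\cup\pi(P_i)$. These sets are disjoint.

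Let $v\in P_i$ for a remaining index $i$, and let $A$ be any good core. By (\ref{good}), the class of $v$ has $O(\ell^5nq^{kw(v)})$ vertices with no neighbor in $A$. So, even after conditioning on the images of up to $2\ell^4$ other vertices,
\begin{equation}\label{one}
Pr[\pi(v)\nsim A]\le O(\ell^{10})\,q^{kw(v)}\le q^{kw'(v)}\,.
\end{equation}
Taking $A=A_i$ and using $w'(v)\ge\eta$, we see that $G[B_i]$ is disconnected with probability at most $\ell^{-8}$.

Consider two remaining indices $i,j$. If both are at most $s$, then $B_i$ and $B_j$ meet the clique $S$ and so are adjacent. In the other case, observe that $B_i\nsim B_j$ requires $A_i\nsim A_j$, $\pi(P_i)\nsim A_j$ and $\pi(P_j)\nsim A_i$. Exposing the images one at a time and applying (\ref{one}) and (\ref{pair}), we obtain
$$
Pr[B_i\nsim B_j]\le\mathbf 1_{A_i\nsim A_j}\,q^{k(w'(P_i)+w'(P_j))}\le q^{2kT}\,\mathbf 1_{A_i\nsim A_j}\,q^{-k(g(A_i)+g(A_j))}\,.
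$$
By (ii), the expected number of nonadjacent pairs is at most $\ell^2M^2/(t\ell^5)=O(M/\ell^3)$. Remove the disconnected sets and one set from each nonadjacent pair. For some $\pi$ this leaves $M-O(M/\ell^3)\ge t$ branch sets of a complete minor. This contradiction proves (\ref{main}).

\medskip
It remains to convert weights back into edges. For $z>0$ we have $(1-q^z)/p=\sqrt z\,\varphi(\lambda z)/\alpha$, and also $1/p^2<2$. Hence $(p_v/p)^2\le w(v)$ for all $v$, and so $p_v\le\beta(w(v)+1)$. The maximum of $\varphi$ is unique and nondegenerate, and $w(v)\in[0.3,2]$ on $X$. Thus there is an absolute constant $\gamma>0$ such that $(p_v/p)^2\le w(v)-\gamma(w(v)-1)^2$ for all $v\in X$. Clearly also $|p_v-p|=O(|w(v)-1|)$. Let $a=e(X)/(\beta n^2)$, which is the average of $p_v/p$ over $X$. The above estimates and convexity give
\begin{equation}\label{convert}
a^2\le\mu-\gamma\Delta^2,\qquad |a-1|=O(\Delta),\qquad \frac{\rho(X)}n=\beta an+\sum_{v\in S}p_v\le\beta M(aL+u)\,.
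\end{equation}

For (a), let $K=\max\{1000,20/\gamma\}$. Take $y=0$ and the least $r\ge K(1+\Delta\sqrt\ell)$ for which $L-r$ is an integer. Write $\xi=\ell\Delta\le\ell$. Then $r=O(1+\xi/\sqrt\ell)$, so $r^2+r\ln\ell=O(\ln\ell+\xi)$. Also $4k\ell\Delta^2/r\le5\xi^2/K\le\gamma\xi^2/4$. Therefore (\ref{main}) yields
$$
L^2\mu+2L(u-1)\le\ell^2+\gamma\xi^2/4+O(\ln\ell+\xi)\,.
$$
Together with (\ref{convert}), this implies
\begin{align*}
(aL+u-1)^2&\le L^2\mu-\gamma L^2\Delta^2+2L(u-1)+O(1+\xi)\\
&\le\ell^2-\gamma\xi^2/2+O(\ln\ell+\xi)\ \le\ \ell^2+O(\ln\ell)\,.
\end{align*}
So $aL+u\le\ell+1+O(\ln\ell/\ell)$, and (a) follows from (\ref{convert}) and the choice of $M$.

If (b) fails, then $\sigma\ge3/4-o(1)$. Take $r=\ell/100+O(1)$ and $y=r/20$, so that $\theta=O(\ln\ell)$. Dividing (\ref{main}) by $\ell^2$ gives $(1-10^{-4})\mu+0.99/2000\le1+o(1)$. This is impossible, as $\mu\ge a^2=1+o(1)$.
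\end{proof}

To reduce the theorem to Lemma \ref{dense}, we quote two results of Thomason and Wales \cite[Theorem 2.10 and Lemma 3.1 in the arXiv version]{TW}. We state them only for complete minors, a case which essentially goes back to \cite{T01}.

\begin{lemma1}[\cite{TW}]\label{quoted}
For all $\varepsilon,C>0$ there is $D$ such that the following hold for every integer $h\ge D$.
\begin{itemize}
\item[(a)] Let $\varepsilon<x<1-\varepsilon$. If a graph $H$ has connectivity at least $\varepsilon|H|$, $e(H)\ge(x+\varepsilon)\binom{|H|}2$ and $|H|\ge h\sqrt{\log_{1/(1-x)}h}$, then every set of $h$ vertices of $H$ roots a complete minor.
\item[(b)] Let $b\ge\varepsilon h\sqrt{\ln h}$. If a bipartite graph has sides $A,B$ with $|A|\ge Db$ and $|B|\le Cb$, and every vertex of $A$ has degree at least $b$, then it has a $K_h$ minor.
\end{itemize}
\end{lemma1}

From now on $m=m(t)$ satisfies $m=(\beta+o(1))t\ell$; in particular $t=o(m)$. Call a graph (more precisely, a sequence of graphs) \emph{robust} if it has $O(m)$ vertices and connectivity $\Omega(m)$. A robust graph stays robust after the deletion of $o(m)$ vertices. Its diameter is bounded, since it is connected and its minimum degree is proportional to its order. A greedy argument thus gives the following \emph{linking property}: in a robust graph, any $O(t)$ disjoint sets of bounded size extend to disjoint connected sets of bounded size.

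\begin{lemma1}\label{robust}
The following hold after passing to a subsequence of values of $t$.
\begin{itemize}
\item[(a)] If $|H|=O(m)$ and $\delta(H)=\Omega(m)$, then there is $U\subseteq V(H)$ such that $H[U]$ is robust and $|N_H(U)|=o(m)$.
\item[(b)] Let $0<\tau'<\tau\le1$ be constants. If $H$ is robust and $e(H)\ge(\tau-o(1))m|H|$, then every set of at most $\tau't$ vertices of $H$ roots a complete minor. If moreover $\tau=1$ and $H$ has no $K_t$ minor, then $|H|=(1+o(1))t\ell$ and $e(H)=(\beta+o(1))|H|^2$.
\end{itemize}
\end{lemma1}
\begin{proof}
(a) If $H$ is not robust, then along a subsequence it has a separating set of size $o(m)$. Delete this set, keep a smallest component, and repeat. Each step at least halves the order and lowers the minimum degree by only $o(m)$. So the process stops after a bounded number of steps, and the neighborhood of the final component lies in the deleted sets.

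(b) We may assume that $|H|/(t\ell)\to\nu\in(0,\infty)$ and $e(H)/\binom{|H|}2\to x$. Then $x\nu\ge\tau p$, and by the definition of $\alpha$,
\begin{equation}\label{first}
\nu\sqrt{\ln\frac1{1-x}}\ \ge\ \frac{\nu x}{2\alpha}\ \ge\ \tau\sqrt\lambda\,,
\end{equation}
where the left side is infinite if $x=1$. Suppose the left side exceeds $\zeta\sqrt\lambda$ for a constant $\zeta>0$. Then Lemma \ref{quoted}(a), applied with a slightly smaller $x$ and a small $\varepsilon$, shows that every set of at most $\lceil\zeta t\rceil$ vertices roots a complete minor. Taking $\zeta=\tau'$ gives the first assertion. In the setting of the second, taking $\zeta=1$ shows that equality holds throughout (\ref{first}). This forces $x=p$ and $\nu=1$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th1}.}\,
We begin with the lower bound. Put
$$
k=\lfloor\ell\rfloor,\qquad h=\lceil t/\ell^2\rceil,\qquad n=(t-h)(k+1),\qquad z=\frac{\ln t-6\ln\ell}{k^2}=\lambda+O(1/\ell)\,,
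$$
and consider the random graph $G(n,1-e^{-z})$. Two disjoint sets of size at most $k$ are nonadjacent with probability at least $e^{-zk^2}=\ell^6/t$. Hence the expected number of families of $h$ disjoint, pairwise adjacent sets of size at most $k$ is at most
$$
n^{kh}\exp\Big(-\binom h2\frac{\ell^6}t\Big)=\exp\big(O(h\ell^3)-\Omega(h\ell^4)\big)=o(1)\,.
$$
In the absence of such a family, a $K_t$ minor would need more than $(t-h)(k+1)=n$ vertices. So with high probability there is no $K_t$ minor. Also with high probability, $|E|/|V|$ is within $O(\sqrt n)$ of
$$
\frac{(1-e^{-z})n}2=(t-h)\Big(\varphi(z)\sqrt{\ln t-6\ln\ell}+\frac{1-e^{-z}}2\Big)=\beta t\Big(\ell+1+O\Big(\frac{\ln\ell}\ell\Big)\Big)\,,
$$
where we used $\varphi(z)=\alpha+O(\ell^{-2})$. This proves the lower bound.

Suppose now that the upper bound fails. Then along some sequence of values of $t$ there are integers $m<c(t)$ with
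\begin{equation}\label{m}
m=\beta t\Big(\ell+1+\omega\frac{\ln\ell}\ell\Big)=(\beta+o(1))t\ell,\qquad\omega\to\infty\,.
\end{equation}
We pass to further subsequences without comment. Consider pairs $(G,S)$ in which $G$ has no $K_t$ minor, $S$ is a clique of $G$, and the set $X=V(G)\setminus S$ is nonempty and satisfies $\rho(X)\ge m|X|$. Such pairs exist, with $S=\emptyset$. Choose one with $|X|$ minimum, and note that $|S|<t$. As in Mader's argument \cite{M68}, minimality has two consequences.

First, every edge inside $X$ lies in at least $m$ triangles, as otherwise we could contract it. Second, $\rho(Y)\ge m|Y|$ for every $Y\subseteq X$, as otherwise we could delete $Y$. In particular, every nonempty $Y\subseteq X$ satisfies
\begin{equation}\label{inherit}
e(Y)\ge(m-|N(Y)|)|Y|\qquad\text{and}\qquad\delta(G[Y])\ge m-|N(Y)|\,.
\end{equation}

\medskip\noindent
{\bf Claim.} \emph{Every nonempty $X'\subseteq X$ with $|N(X')|=o(m)$ contains a set $B$ such that $G[B]$ is robust and $|N(B)|=o(m)$.}

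\medskip
To prove this, let $\kappa=5t+|N(X')|=o(m)$, and let $Y\subseteq X'$ be a minimal nonempty set with $|N(Y)|\le2\kappa$. If $|Y|=O(m)$, we are done by (\ref{inherit}) and Lemma \ref{robust}(a). So assume $|Y|/m\to\infty$. We find a $K_t$ minor, following the scheme used for sparse graphs in \cite{T01,TW}.

Observe that if $|W|\le\kappa$, then at most one component of $G-W$ meets $Y$. Indeed, of two such components one, say $C$, contains at most $\kappa$ vertices of $N(Y)$. Then $N(Y\cap C)\subseteq W\cup(N(Y)\cap C)$ contradicts the minimality of $Y$.

Next we find disjoint robust subgraphs $H_0,\ldots,H_{10}$ of $G[Y]$, each of minimum degree at least $(0.95-o(1))m$. Let $U$ be the set of $O(m)$ vertices in the subgraphs already found. By Lemma \ref{quoted}(b), only $O(m)$ vertices outside $U$ have at least $m/20$ neighbors in $U$. By the Kostochka--Thomason bound $c(t)=O(m)$, at least half of the vertices of $G[Y]$ have degree $O(m)$ in $G[Y]$. Hence one of the latter, say $v$, lies outside $U$ and has fewer than $m/20$ neighbors in $U$. The set $(N(v)\cap Y)\setminus U$ has $O(m)$ vertices and is nonempty by (\ref{inherit}). By the triangle condition, it induces a graph of minimum degree at least $m-2\kappa-m/20$. Lemma \ref{robust}(a) now supplies the next subgraph.

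Split $\{1,\ldots,t\}$ into five parts, as equal as possible, and let $I_1,\ldots,I_{10}$ be the unions of two parts. Every index lies in four of these sets, and every pair of indices lies in at least one. Choose $4t$ distinct vertices $x_{j,i}\in V(H_j)$, for $1\le j\le10$ and $i\in I_j$. By the observation above and Menger's theorem, they are joined to $H_0$ by $4t$ disjoint paths, each meeting $H_0$ only in its last vertex.

For $j=1,\ldots,10$ in turn, take each path meeting $H_j$ and replace the segment between its first and last vertices in $H_j$ by a path of bounded length inside $H_j$. The linking property lets us keep the paths disjoint. In the end they use only $O(t)$ vertices of each $H_j$. For $j\ge1$, delete these vertices from $H_j$, except for the $x_{j,i}$. Since $|I_j|\le0.45t$, Lemma \ref{robust}(b) with $\tau=0.475$ shows that $\{x_{j,i}:i\in I_j\}$ roots a complete minor in what is left of $H_j$. Finally, use the linking property in $H_0$ to connect, for each $i$, the ends of the four paths starting at the vertices $x_{j,i}$. This merges the four branch sets with index $i$ into one connected set, and the resulting $t$ sets form a $K_t$ minor. This contradiction proves the Claim.

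\medskip
Let $B$ be any set given by the Claim. By (\ref{inherit}) and Lemma \ref{robust}(b),
\begin{equation}\label{blob}
|B|=(1+o(1))t\ell,\qquad e(B)=(\beta+o(1))|B|^2,\qquad\delta(G[B])\ge(\beta-o(1))|B|\,,
\end{equation}
and every set of at most $0.9t$ vertices of $B$ roots a complete minor in $G[B]$.

Since $N(X)\subseteq S$, the Claim applies to $X$ and gives such a set $B$. Let $X'=X\setminus(B\cup N(B))$. If $X'=\emptyset$, then $|X\setminus B|=o(m)$. By (\ref{inherit}), (\ref{blob}) and $\beta>1/3$, the pair $(G,S)$ then satisfies the hypotheses of Lemma \ref{dense}. Part (a) of that lemma contradicts $\rho(X)\ge m|X|$ and (\ref{m}).

Thus $X'\neq\emptyset$. As $N(X')\subseteq N(B)\cup S$, the Claim gives a second set $B'\subseteq X'$, disjoint from $B$ and with the same properties. Take a largest family of disjoint $B$--$B'$ paths in $G$, each meeting $B\cup B'$ only in its ends, and let $j$ be its size.

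Suppose first that $j\ge3t/4$. Keep $\lceil3t/4\rceil$ of the paths, and let $R$ be the set of their ends in $B$. Their other ends root a complete minor in $G[B']$. Hence the graph obtained from $G[B]$ by making $R$ a clique is a minor of $G$. By (\ref{blob}), this graph with the clique $R$ satisfies the hypotheses of Lemma \ref{dense} and violates its conclusion (b).

Therefore $j<3t/4$. By Menger's theorem we can write $V(G)=V_1\cup V_2$, where $B\subseteq V_1$, $B'\subseteq V_2$, there are no edges between $V_1\setminus V_2$ and $V_2\setminus V_1$, and $S_1=V_1\cap V_2$ consists of one vertex from each of the $j$ paths. The clique $S$ lies inside $V_1$ or inside $V_2$, and by symmetry we may assume $S\subseteq V_2$. The segments of the paths from $S_1$ to $B'$ lie in $V_2$, and their ends root a complete minor in $G[B']$. So the graph $G_1$ obtained from $G[V_1]$ by making $S_1$ a clique is a minor of $G$, and has no $K_t$ minor.

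The set $X_1=V_1\setminus S_1$ is contained in $X\setminus B'$, and it is nonempty because $|B|>j$. All edges of $G$ meeting $X_1$ belong to $G_1$, so $\rho(X_1)\ge m|X_1|$ holds in $G_1$. The pair $(G_1,S_1)$ thus contradicts the minimality of $|X|$, and the proof is complete. \hfill$\Box$

\end{document}
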